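\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remarks}
\numberwithin{equation}{prop}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
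\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bu}{{(\bullet)}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lim}{\underrightarrow{\lim}\,}
\newcommand{\LD}{\smash{\underrightarrow{LD}}^{\mathrm b}_{\Q}}
\newcommand{\LDx}[1]{\smash{\underrightarrow{LD}}^{\mathrm b}_{\Q,\mathrm{#1}}}
\newcommand{\Db}[1]{D^{\mathrm b}_{\mathrm{#1}}}
\newcommand{\RG}{\R\underline{\Gamma}^{\dag}}
\newcommand{\hdag}{{}^{\dag}}

\begin{document}

\title{Quasi-coherent inductive systems of logarithmic arithmetic $\D$-modules, conservativity of the limit functor and overcoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\PP$ be a smooth formal scheme over a complete discrete valuation ring of mixed characteristic with perfect residue field. We allow logarithmic poles along a strict normal crossing divisor and overconvergent singularities along any divisor. We prove that passage to the limit over the level is conservative on Berthelot's category of bounded quasi-coherent inductive systems of arithmetic $\D$-modules, and that such a system is coherent, or overcoherent, as soon as its limit is. Caro proved this for localisation outside a divisor and expected the general statement to be false. We then extend Berthelot's equivalence to complexes with countably presented cohomology, and show that on all quasi-coherent systems the limit functor is neither full nor faithful, in any dimension. Finally, without logarithmic poles, a coherent complex is overcoherent if and only if all its extraordinary inverse images are coherent. No Frobenius structure or properness is needed.
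\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a complete discrete valuation ring $\V$ of mixed characteristic $(0,p)$ whose residue field is perfect. Consider a smooth, separated, quasi-compact formal $\V$-scheme $\PP$, a strict normal crossing divisor $\ZZ$ on it, and a divisor $T$ of its special fibre. Berthelot's theory attaches to $\PP^\sharp=(\PP,\ZZ)$ and $T$ an inductive system $\D^\bu$ of $p$-adically complete sheaves of differential operators, together with the sheaf $\D^\dag=\D^\dag_{\PP^\sharp}(\hdag T)_\Q=\varinjlim_m\D^{(m)}_\Q$. Finiteness properties are most naturally stated for complexes of $\D^\dag$-modules. The cohomological operations involve completions, so they are defined on the category $\LDx{qc}(\D^\bu)$ of bounded quasi-coherent inductive systems. The two settings are related by the functor $\Lim$, which inverts $p$ and takes the limit over the level. It restricts to Berthelot's equivalence (\cite[4.2]{Ber02}, and \cite{Car16} in this generality)
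\[
(*)\qquad \Lim\colon\LDx{coh}(\D^\bu)\cong\Db{coh}(\D^\dag).
\]

An operation applied to a coherent system gives a system which is a priori only quasi-coherent. If its limit is coherent, is the system itself coherent? The equivalence $(*)$ does not say. Caro gave a positive answer for localisation outside a divisor \cite[3.5.1, 3.5.2]{Car16}, and deduced from it the equivalence
\[
(**)\qquad \Lim\colon\LDx{ovcoh}(\D^\bu)\cong\Db{ovcoh}(\D^\dag)
\]
between the two categories of overcoherent complexes \cite[5.4.3]{Car16}. In \cite{Car12} he asked the same question for the extraordinary inverse image by a closed immersion. He obtained sufficient conditions, for instance that one starts from a module whose inverse image has overconvergent isocrystals as cohomology sheaves. For an arbitrary quasi-coherent system, a negative answer is expected in \cite[5.4.9]{Car16}. We show that the answer is always positive.

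\begin{theo*}[\ref{conservative}, \ref{main}, \ref{ovcoh}]
Let $\E^\bu\in\LDx{qc}(\D^\bu)$ and $\E=\Lim\E^\bu$.
\begin{enumerate}
\item If $\E=0$, then $\E^\bu\cong0$. Thus $\Lim$ is conservative on $\LDx{qc}(\D^\bu)$.
\item The system $\E^\bu$ is coherent (resp.\ overcoherent) if and only if $\E$ is.
\item Suppose $\ZZ$ empty. Then $\E^\bu$ is overcoherent if and only if $\E$ is coherent and $f^!\E$ is coherent for every morphism $f\colon\PP'\to\PP$ of smooth formal schemes such that $f^{-1}(T)$ is a divisor.
\end{enumerate}
\end{theo*}

No topology on $\E$ enters these statements. The first one fails if either quasi-coherence or boundedness is dropped (\ref{sharp}). The second settles the question of \cite{Car12} (see \ref{immersion}). The characterisation of overcoherence in the third was proved in \cite{Car09} for complexes with Frobenius structure on a proper $\PP$.

The proof of \cite[3.5.1]{Car16} applies Grothendieck's factorisation theorem to the Banach spaces of sections of coherent modules. We keep the idea of a Baire argument. However, the cohomology groups of a quasi-coherent complex need not be separated, so we use only that they are derived $p$-complete. The resulting lemma is a version for inductive systems of Bhatt's theorem that a derived complete torsion module has bounded torsion \cite{Bha19}. To return from cohomology groups to sheaves, we compose several transition maps until the composite vanishes in the derived category.

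It is natural to ask for more, namely that $\Lim$ be fully faithful on $\LDx{qc}(\D^\bu)$. We prove that it is fully faithful on systems whose limit has locally countably presented cohomology, and that all such limits occur (\ref{countable}). On the whole category it is neither full nor faithful, for every non-empty $\PP$ (\ref{counter}). So some additional structure must be remembered beyond the countable case; the solid theories of \cite{Kol26,Qin26} offer one way of doing so. We do not determine whether full faithfulness holds on an intermediate subcategory.

\bigskip

The paper has four chapters. The first contains the vanishing result for inductive systems, which concerns $\OO$-modules only. In the second we prove conservativity and the coherence criterion, and apply them to the cohomological operations. The third deals with full faithfulness. In the last one we characterise overcoherence by inverse images.

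\section*{Notations}

We keep $\V,\PP,\ZZ,T$ as above, and write $\pi$ for a uniformiser and $K$ for the fraction field of $\V$. Formal schemes are smooth, separated and quasi-compact. The special fibre of $\PP$ is $P$, and $P_i$ is the reduction modulo $\pi^{i+1}$. As $P$ is noetherian, sheaf cohomology on it commutes with filtered inductive limits and vanishes in degrees greater than $\dim P$.

We abbreviate to $\D^{(m)}$ the sheaf $\widetilde{\D}^{(m)}_{\PP^\sharp}(T)$ of \cite{Car16}. It is a coherent sheaf of rings without $p$-torsion, whose reductions modulo $p^n$ are quasi-coherent $\OO$-modules. For an affine open $\U$, the ring $D^{(m)}_\U=\Gamma(\U,\D^{(m)})$ is noetherian and $p$-adically complete (see \cite[3.3]{Ber96a}). We put $D^\dag_\U=\Gamma(\U,\D^\dag)$. The transition maps of an inductive system are written $\alpha^{(m',m)}$. References to \cite{Car16} follow the numbering of the arXiv version.

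\section{Inductive systems of complete objects}

\subsection{Derived complete groups}

\begin{vide}\label{dc}
An abelian group $M$ is \emph{derived complete} if the map
\begin{equation}\label{shift}
M^\N\to M^\N,\qquad (y_n)\mapsto(y_n-py_{n+1})
\end{equation}
is bijective, that is, if $\R\Hom(\Z[1/p],M)=0$. Groups killed by a power of $p$ are derived complete. The class of derived complete groups is stable under products, kernels, cokernels and extensions \cite[Tag 091N]{Stacks}.
\end{vide}

\begin{lemm}\label{baire}
Let $M$ be a derived complete group which is the union of an increasing sequence of derived complete subgroups $N_k$. Then $p^cM\subset N_k$ for some $c$ and $k$.
\end{lemm}

\begin{proof}
1) We first find $c,k$ such that $p^cM\subset N_k+p^{c+1}M$. Suppose that there are none. By induction on $c\ge0$, choose $k_c\ge c$ with $x_0,\dots,x_{c-1}\in N_{k_c}$, and then $x_c\in M$ with
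\[
p^cx_c\notin N_{k_c}+p^{c+1}M.
\]
Let $(y_n)$ be the preimage of $(x_n)$ under \eqref{shift}. For every $c$ we have
\[
y_0=x_0+px_1+\dots+p^cx_c+p^{c+1}y_{c+1}.
\]
For $c$ large, $y_0$ belongs to $N_c\subset N_{k_c}$. This contradicts the choice of $x_c$.

2) For these $c,k$, the derived complete group $Q=M/N_k$ satisfies $p^cQ=p^{c+1}Q$. Any $z_0\in p^cQ$ is therefore the first term of a sequence such that $z_n=pz_{n+1}$ for all $n$. Injectivity of \eqref{shift} for $Q$ gives $z_0=0$.
\end{proof}

\begin{coro}\label{groups}
Let $(M^{(m)})_{m\in\N}$ be an inductive system of derived complete groups such that $\varinjlim M^{(m)}_\Q=0$, where $M_\Q$ stands for $M[1/p]$. For each $m$ there are $m'\ge m$ and $c$ such that $p^c\alpha^{(m',m)}=0$.
\end{coro}

\begin{proof}
Apply \ref{baire} to $M^{(m)}$ and $N_k=\ker(p^k\alpha^{(m+k,m)})$.
\end{proof}

\subsection{Quasi-coherent complexes on an affine formal scheme}

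For $\E\in D^{\mathrm b}(\OO_\PP)$, put $\E_i=\OO_{P_i}\otimes^\LL_{\OO_\PP}\E$. Recall that $\E$ is \emph{quasi-coherent} if $\E_0$ has quasi-coherent cohomology and $\E\to\R\varprojlim_i\E_i$ is an isomorphism \cite[3.2.1]{Ber02}. In this section $\PP$ is affine and $O=\Gamma(\PP,\OO_\PP)$.

\begin{lemm}\label{affine}
Let $\E,\E'\in\Db{qc}(\OO_\PP)$.
\begin{enumerate}
\item The groups $H^j(\PP,\E)$ are derived complete.
\item If a morphism $u\colon\E\to\E'$ satisfies $\R\Gamma(\PP,u)=0$ in $D(O)$, then $u=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
There is a distinguished triangle
\[
\R\Gamma(\PP,\E)\to\prod_i\R\Gamma(\PP,\E_i)\to\prod_i\R\Gamma(\PP,\E_i)\to+1,
\]
and $\pi^{i+1}$ kills $H^j(\PP,\E_i)$. The first assertion follows from \ref{dc}.

For the second, recall that $\OO_\PP$ is flat over $O$, and consider the adjunction morphism
\[
\varepsilon_\E\colon\OO_\PP\otimes_O\R\Gamma(\PP,\E)\to\E .
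\]
The complex $\E_0$ is the mapping cone of $\pi$ on $\E$. It has quasi-coherent cohomology on the affine scheme $P$, so $\varepsilon_{\E_0}$ is an isomorphism. Hence $\pi$ is an automorphism of the mapping cone $\mathcal C$ of $\varepsilon_\E$. On $\Hom(\mathcal C,\E'_i[n])$, multiplication by $\pi$ is thus both invertible and nilpotent, and this group is zero. It follows that
\[
\R\Hom(\mathcal C,\E')=\R\varprojlim_i\R\Hom(\mathcal C,\E'_i)=0.
\]
Now $u\circ\varepsilon_\E=\varepsilon_{\E'}\circ(1\otimes\R\Gamma(\PP,u))=0$. So $u$ factors through $\mathcal C$, and $u=0$.
\end{proof}

The next lemma is standard.

\begin{lemm}\label{ghost}
Let $M_0\to M_1\to\dots\to M_n$ be morphisms of $D(O)$ which induce zero on cohomology. If all the $M_i$ have their cohomology in degrees $[a,b]$ and $n=b-a+1$, the composite is zero.
\end{lemm}

\begin{proof}
For each $s$, the composite $\tau_{\le s}M_i\to\tau_{\le s}M_{i+1}\to H^s(M_{i+1})[-s]$ is zero. The first arrow therefore lifts to $\tau_{\le s-1}M_{i+1}$. By induction, $M_0\to M_i$ factors through $\tau_{\le b-i}M_i$, which is zero for $i=n$.
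\end{proof}

\begin{prop}\label{key}
Let $\E^{(0)}\to\E^{(1)}\to\cdots$ be morphisms of $\Db{qc}(\OO_\PP)$, the cohomology sheaves of the $\E^{(m)}$ lying in a finite range of degrees independent of $m$. Suppose that $\varinjlim_m H^j(\PP,\E^{(m)})_\Q=0$ for all $j$. Then for each $m$ there are $m'\ge m$ and $c$ such that $p^c\alpha^{(m',m)}=0$ in $D(\OO_\PP)$.
\end{prop}

\begin{proof}
The complexes $\R\Gamma(\PP,\E^{(m)})$ have their cohomology in a fixed range $[a,b]$. Apply \ref{affine}.1 and \ref{groups} in these finitely many degrees. We obtain successively integers $m=m_0\le m_1\le\cdots$ and $c_0,c_1,\dots$ such that each $p^{c_i}\alpha^{(m_{i+1},m_i)}$ induces zero on all the $H^j(\PP,-)$. Let $u$ be the composite of the first $b-a+1$ of these morphisms. By \ref{ghost}, $\R\Gamma(\PP,u)=0$. By \ref{affine}.2, $u=0$.
\end{proof}

\section{Conservativity and coherence}

\subsection{Reminders on Berthelot's categories}

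\begin{vide}\label{recall}
Let $\lambda,\chi\colon\N\to\N$ run through the non-decreasing maps with $\lambda(m)\ge m$. For a complex $\FF^\bu$ of $\D^\bu$-modules, the system $\lambda^*\chi^*\FF^\bu$ has terms $\FF^{(\lambda(m))}$ and transition maps $p^{\chi(\lambda(m'))-\chi(\lambda(m))}\alpha^{(\lambda(m'),\lambda(m))}$. The canonical morphism $\FF^\bu\to\lambda^*\chi^*\FF^\bu$ is $p^{\chi(\lambda(m))}\alpha^{(\lambda(m),m)}$ in level $m$. The triangulated category $\LD(\D^\bu)$ has the same objects as $D^{\mathrm b}(\D^\bu)$. We use the following results of \cite{Car16}.
\begin{enumerate}
\item[(a)] By \cite[1.1.6]{Car16},
\[
\Hom_{\LD}(\E^\bu,\FF^\bu)=\varinjlim_{\lambda,\chi}\Hom_{D(\D^\bu)}(\E^\bu,\lambda^*\chi^*\FF^\bu).
\]
\item[(b)] An object $\E^\bu$ of $\LD(\D^\bu)$ is zero if and only if, for all $j$ and $m$, some $p^c\alpha^{(m',m)}$ vanishes on $\HH^j(\E^{(m)})$ \cite[1.1.7, 1.2.1, 1.2.12]{Car16}. This condition is local on $\PP$.
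\item[(c)] The functor $(*)$ is an equivalence. Moreover, for $\E^\bu$ coherent and \emph{any} $\FF^\bu\in\LD(\D^\bu)$, the map
\begin{equation}\label{hom}
\Hom_{\LD}(\E^\bu,\FF^\bu)\to\Hom_{D(\D^\dag)}(\Lim\E^\bu,\Lim\FF^\bu)
\end{equation}
is bijective \cite[1.2.11, 2.4.4, 2.5.7]{Car16}.
\end{enumerate}
\end{vide}

\begin{vide}\label{qc}
The objects of $\LDx{qc}(\D^\bu)$ are those isomorphic in $\LD(\D^\bu)$ to a system all of whose terms are quasi-coherent as complexes of $\OO_\PP$-modules \cite[3.1.3, 3.1.4]{Car16}. Coherent systems are quasi-coherent. If $\E^\bu$ and $\FF^\bu$ have quasi-coherent terms, so does the cone of any morphism $\E^\bu\to\lambda^*\chi^*\FF^\bu$. By \ref{recall}(a), $\LDx{qc}(\D^\bu)$ is therefore a triangulated subcategory.
\end{vide}

\subsection{A coherence criterion for quasi-coherent complexes}

\begin{theo}\label{conservative}
An object of $\LDx{qc}(\D^\bu)$ whose limit is zero is zero. A morphism of $\LDx{qc}(\D^\bu)$ whose limit is an isomorphism is an isomorphism.
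\end{theo}

\begin{proof}
Let $\E^\bu$ have quasi-coherent terms and zero limit. By \ref{recall}(b) we may suppose $\PP$ affine. For every $j$,
\[
\varinjlim_m H^j(\PP,\E^{(m)})_\Q=H^j(\PP,\Lim\E^\bu)=0.
\]
By \ref{key}, for each $m$ some $p^c\alpha^{(m',m)}$ is zero in $D(\OO_\PP)$. It then vanishes on the cohomology sheaves, and \ref{recall}(b) gives $\E^\bu\cong0$. For the second assertion, apply the first to a cone, which is quasi-coherent by \ref{qc}.
\end{proof}

\begin{theo}\label{main}
Let $\E^\bu\in\LDx{qc}(\D^\bu)$. Then $\E^\bu$ is coherent (resp.\ overcoherent) if and only if the complex of $\D^\dag$-modules $\Lim\E^\bu$ is coherent (resp.\ overcoherent).
\end{theo}

\begin{proof}
The limit of a coherent system is coherent. Conversely, suppose $\Lim\E^\bu$ coherent. By $(*)$ there are a coherent system $\G^\bu$ and an isomorphism $\Lim\G^\bu\to\Lim\E^\bu$. By \ref{recall}(c), this isomorphism is the limit of a morphism $\G^\bu\to\E^\bu$. Both systems are quasi-coherent, so this morphism is invertible by \ref{conservative}. The assertion on overcoherence now follows from \cite[5.4.3]{Car16}, which proves it for coherent systems.
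\end{proof}

\begin{rema}\label{sharp}
Suppose $\PP$ non-empty.
\begin{enumerate}
\item Let $T'\supset T$ be a divisor. Theorem 3.5.1 of \cite{Car16} is \ref{conservative} for the morphism $\E^\bu\to(\hdag T')\E^\bu$, with $\E^\bu$ coherent. Corollary 3.5.2 there is \ref{main} for a system which is coherent over $\widetilde\D^\bu_{\PP^\sharp}(T')$.
\item Quasi-coherence cannot be dropped. The limit of $\D^\bu\otimes_\V K/\V$ is zero, but $p^c\alpha^{(m,0)}$ never kills the section $1\otimes p^{-c-1}$. This system is thus non-zero, and by $(*)$ it is not coherent.
\item Boundedness cannot be dropped in \ref{conservative}. The terms of $\bigoplus_{n\ge1}(\D^\bu/p^n)[n]$ are quasi-coherent, because each of their cohomology groups over an affine open is killed by a power of $p$. The limit is zero. However, $p^c\alpha^{(m,0)}$ is non-zero on $\HH^{-n}$ for $n>c$. By \cite[1.1.7]{Car16}, the system is non-zero in $\smash{\underrightarrow{LD}}^-_\Q(\D^\bu)$.
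\end{enumerate}
\end{rema}

\subsection{Application to the cohomological operations}

Let $\phi$ be a functor between two categories of the form $\LDx{qc}$, for example a composite of direct images, extraordinary inverse images, tensor products and local cohomology functors. Following \cite[3.5.5]{Car16}, put $\mathrm{Coh}(\phi)(\E)=\Lim\phi(\E^\bu)$, where $\E^\bu$ is the coherent system which corresponds under $(*)$ to a coherent complex $\E$. For $\phi=f^{\bu!}$ and $\phi=f_+^\bu$, this gives the usual functors $f^!$ and $f_+$ \cite[5.1.7]{Car16}.

\begin{coro}\label{operations}
If $\mathrm{Coh}(\phi)(\E)$ is coherent, then $\phi(\E^\bu)$ is coherent, and for any further functor $\psi$ of the same kind,
\[
\mathrm{Coh}(\psi)\bigl(\mathrm{Coh}(\phi)(\E)\bigr)\cong\mathrm{Coh}(\psi\circ\phi)(\E).
\]
\end{coro}

\begin{proof}
By \ref{main}, $\phi(\E^\bu)$ is the coherent system corresponding to $\mathrm{Coh}(\phi)(\E)$.
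\end{proof}

\begin{vide}\label{forget}
By \cite[3.2.6]{Car16}, forgetting $T$ identifies $\LDx{qc}(\D^\bu)$ with the full subcategory of $\LDx{qc}(\widehat\D^\bu_{\PP^\sharp})$ on which $\mathrm{id}\to(\hdag T)$ is invertible. For $X\subset P$ closed, the functors $\RG_X$ and $(\hdag X)$ commute with $(\hdag T)$, so they preserve this subcategory \cite[4.4.5]{Car16}. The identification is compatible with $f^{\bu!}$ and $f_+^\bu$ whenever $f^{-1}(T)$ is a divisor \cite[5.2.9]{Car16}. We use it without further mention.
\end{vide}

\begin{coro}\label{immersion}
Let $u\colon\X^\sharp\hookrightarrow\PP^\sharp$ be an exact closed immersion, where $\X^\sharp$ is a smooth formal scheme with a strict normal crossing divisor and $T\cap X$ is a divisor of $X$. Let $\E^\bu\in\LDx{coh}(\D^\bu)$ have limit $\E$. The following are equivalent:
\begin{enumerate}
\item $u^!\E$ is coherent over $\D^\dag_{\X^\sharp}(\hdag T\cap X)_\Q$;
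\item $u^{\bu!}\E^\bu$ is coherent;
\item $\Lim\RG_X\E^\bu$ is coherent over $\D^\dag$;
\item $\Lim(\hdag X)\E^\bu$ is coherent over $\D^\dag$.
\end{enumerate}
\end{coro}

\begin{proof}
The equivalence of 1 and 2, which is the question of \cite{Car12}, is a case of \ref{operations}. The other equivalences were known, and we recall why they hold. Since $\RG_X\cong u_+^\bu u^{\bu!}$ \cite[5.3.8]{Car16} and $u_+^\bu$ preserves coherence, 2 implies 3. If 3 holds, $\RG_X\E^\bu$ is coherent by \ref{main} and vanishes outside $X$. The Berthelot--Kashiwara theorem \cite[5.3.7]{Car16} then shows that $u^{\bu!}\RG_X\E^\bu\cong u^{\bu!}\E^\bu$ is coherent. Finally, 3 and 4 are equivalent by the localisation triangle.
\end{proof}

\section{Full faithfulness of the limit functor}

\subsection{Complexes with countably presented cohomology}

\begin{defi}
A \emph{countable presentation} of a $\D^\dag$-module is an isomorphism with the cokernel of a morphism between free modules of at most countable rank. Let $\Db{cp}(\D^\dag)$ be the category of bounded complexes whose cohomology sheaves locally admit countable presentations. Let $\LDx{cp}(\D^\bu)$ be its inverse image in $\LDx{qc}(\D^\bu)$.

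We call $\E^\bu\in\LD(\D^\bu)$ \emph{algebraic} if \eqref{hom} is bijective for every $\FF^\bu\in\LD(\D^\bu)$. Algebraic objects form a triangulated subcategory, which contains the coherent ones by \ref{recall}(c).
\end{defi}

\begin{lemm}\label{sums}
For $n\in\N$, let $\G_n^\bu$ be an algebraic $\D^\bu$-module which is zero in levels $<n$. Then $\bigoplus_n\G_n^\bu$ is algebraic.
\end{lemm}

\begin{proof}
Fix $\FF^\bu$ and put $Y_n(\lambda,\chi)=\Hom_{D(\D^\bu)}(\G^\bu_n,\lambda^*\chi^*\FF^\bu)$. Since $\Lim$ commutes with direct sums, it suffices by \ref{recall}(a) to prove that
\begin{equation}\label{exchange}
\varinjlim_{\lambda,\chi}\prod_nY_n(\lambda,\chi)\to\prod_n\varinjlim_{\lambda,\chi}Y_n(\lambda,\chi)
\end{equation}
is bijective. Restriction to the levels $\ge n$ is exact and has an exact left adjoint, extension by zero, whose image contains $\G_n^\bu$. Hence $Y_n(\lambda,\chi)\to Y_n(\lambda',\chi')$ is bijective if $(\lambda,\chi)\le(\lambda',\chi')$ with equality on $[n,\infty)$.

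Given a sequence of pairs $(\lambda_n,\chi_n)$, set
\[
\lambda(m)=\max_{n\le m}\lambda_n(m),\qquad\chi(m)=\max_{n\le m}\chi_n(m).
\]
This pair dominates $(\lambda_n,\chi_n)$ on $[n,\infty)$. Therefore $Y_n(\lambda,\chi)\to Y_n(\max(\lambda,\lambda_n),\max(\chi,\chi_n))$ is bijective for all $n$. Surjectivity of \eqref{exchange} follows by taking for $(\lambda_n,\chi_n)$ an index at which the $n$th component is represented. Injectivity follows by taking an index at which the $n$th component becomes zero.
\end{proof}

\begin{lemm}\label{levelwise}
Let $\NN^\bu$ be a $\D^\bu$-module such that each $\NN^{(m)}$ is coherent over $\D^{(m)}$, with no condition on the transition maps. Then $\NN^\bu$ is quasi-coherent and algebraic.
\end{lemm}

\begin{proof}
Quasi-coherence holds level by level. Put $\G_n^{(m)}=\D^{(m)}\otimes_{\D^{(n)}}\NN^{(n)}$ for $m\ge n$, and $\G_n^{(m)}=0$ for $m<n$. Let $\G_n^{\prime\bu}\subset\G_n^\bu$ be obtained by also replacing the term of level $n$ by zero. Both systems are isomorphic in $\LD(\D^\bu)$ to $\D^{(\bullet+n+1)}\otimes_{\D^{(n)}}\NN^{(n)}$, which is coherent \cite[2.5.6]{Car16}. So they are algebraic. We have the telescope exact sequence
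\[
0\to\bigoplus_n\G_n^{\prime\bu}\to\bigoplus_n\G_n^\bu\to\NN^\bu\to0,
\]
whose first map is the difference of the natural maps from $\G_n^{\prime\bu}$ to $\G_n^\bu$ and to $\G_{n+1}^\bu$. We conclude by \ref{sums}.
\end{proof}

\begin{theo}\label{countable}
Every object of $\LDx{cp}(\D^\bu)$ is algebraic, and $(*)$ extends to an equivalence
\[
\Lim\colon\LDx{cp}(\D^\bu)\cong\Db{cp}(\D^\dag).
\]
\end{theo}

\begin{proof}
1) Suppose $\PP$ affine, and let $\E\in D^{\mathrm b}(\D^\dag)$ be a complex whose cohomology sheaves have countable presentations on $\PP$. We show that $\E\cong\Lim\G^\bu$ for some quasi-coherent algebraic $\G^\bu$.

If $\E$ is a module, then $\E\cong\D^\dag\otimes_{D^\dag_\PP}H$ for a $D^\dag_\PP$-module $H$ with generators $x_0,x_1,\dots$. The $D^{(m)}_\PP$-submodule $N^{(m)}$ of $H$ generated by $x_0,\dots,x_m$ is finitely presented, by noetherianity, and $\varinjlim N^{(m)}_\Q=H$. By \ref{levelwise}, the system $\G^{(m)}=\D^{(m)}\otimes_{D^{(m)}_\PP}N^{(m)}$ has the required properties.

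In general, use induction on the number of non-zero cohomology sheaves. A truncation triangle shows that $\E$ is the cone of a morphism $\Lim\G^{\prime\bu}\to\Lim\G^{\prime\prime\bu}$, where both systems are quasi-coherent and algebraic. This morphism lifts to the systems, and we take for $\G^\bu$ a cone of the lift.

2) In the situation of 1), suppose that $\E=\Lim\E^\bu$ with $\E^\bu$ quasi-coherent. The isomorphism $\Lim\G^\bu\cong\Lim\E^\bu$ lifts to a morphism $\G^\bu\to\E^\bu$, which is invertible by \ref{conservative}. So $\E^\bu$ is algebraic.

3) Now let $\PP$ be arbitrary and $\E^\bu\in\LDx{cp}(\D^\bu)$. Choose a finite affine cover on whose members 2) applies. It also applies on every intersection $j\colon\U\hookrightarrow\PP$ of members of the cover. Extension by zero $j_!$ is an exact left adjoint of restriction and commutes with $\Lim$. By \ref{recall}(a), $j_!(\E^\bu|\U)$ is therefore algebraic. The alternating \v Cech resolution of $\E^\bu$ is finite and consists of finite sums of such objects. Hence $\E^\bu$ is algebraic. In particular, the functor of the theorem is fully faithful.

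4) For essential surjectivity, 1) and induction on the size of a cover reduce us to the following case. We have $\PP=\U\cup\U'$, $\E|\U\cong\Lim\G^\bu$ and $\E|\U'\cong\Lim\G^{\prime\bu}$, with $\G^\bu$ and $\G^{\prime\bu}$ quasi-coherent. On $\U''=\U\cap\U'$, the resulting isomorphism of limits lifts by 3). Write $j,j',j''$ for the three inclusions into $\PP$. We obtain a difference morphism
\[
\R j_*\G^\bu\oplus\R j'_*\G^{\prime\bu}\to\R j''_*(\G^\bu|\U'').
\]
These direct images are computed level by level, and they preserve boundedness. They preserve quasi-coherence, since they commute with $\R\varprojlim$ and with derived reduction modulo powers of $\pi$. They commute with $\Lim$, since the spaces are noetherian. The cone of this morphism, shifted by $-1$, is thus quasi-coherent. Its limit is $\E$ by the Mayer--Vietoris triangle.
\end{proof}

\subsection{A counterexample in every dimension}

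We first construct an extension of abelian $p$-groups. Such a group is called \emph{reduced} if it has no non-zero divisible subgroup. There are two classical ingredients: the coherent injections used to build Aronszajn trees, and the smallness of homomorphisms from a torsion-complete group to a direct sum of cyclic groups (compare \cite{Meg66}). We use no axiom beyond ZFC.

\begin{lemm}\label{pgroups}
There exist an exact sequence of reduced abelian $p$-groups $0\to B\to\widetilde G\to G\to0$, an increasing family of subgroups $(G_\beta)_{\beta<\omega_1}$ with union $G$, and homomorphisms $\sigma_\beta\colon G_\beta\to\widetilde G$ lifting the inclusions, such that:
\begin{enumerate}
\item for $\beta<\gamma$, the homomorphism $\sigma_\gamma|G_\beta-\sigma_\beta$ has finite image;
\item for no $c\in\N$ does $p^c\,\mathrm{id}_G$ lift to a homomorphism $G\to\widetilde G$.
\end{enumerate}
\end{lemm}

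\begin{proof}
1) \emph{Construction.} Let $B=\bigoplus_{k\in\N}\Z/p^k$, with generators $e_k$. For $J\subset\N$, let $\overline B_J$ be the torsion subgroup of $\prod_{k\in J}\Z/p^k$, and put $\overline B=\overline B_\N$. Let $G$ be the group of torsion elements $(x_{\xi,k})$ of $\prod_{\xi<\omega_1,\,k\in\N}\Z/p^k$ such that, for each $k$, only finitely many $x_{\xi,k}$ are non-zero. Write $e_{\xi,k}$ for the coordinate vectors. Let $G_\beta$ consist of the elements with $x_{\xi,k}=0$ for all $\xi\ge\beta$. Every element has countable support, so $G=\bigcup G_\beta$.

There are injections $h_\beta\colon\beta\to\N$, for $\beta<\omega_1$, such that $h_\gamma|\beta$ and $h_\beta$ agree outside a finite set whenever $\beta<\gamma$ \cite[II, proof of 5.9]{Kun80}. Define $\rho_\beta\colon G_\beta\to\overline B$ by
\[
\rho_\beta(x)_k=\begin{cases}x_{\xi,k}&\text{if }k=h_\beta(\xi),\\0&\text{if $k$ is not in the image of }h_\beta.\end{cases}
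\]
Then $\rho_\gamma|G_\beta-\rho_\beta$ involves only finitely many coordinates, so it takes its values in a finite subgroup of $B$. Put
\[
\widetilde G=\{(x,y)\in G\times\overline B\ :\ y-\rho_\beta(x)\in B\text{ whenever }x\in G_\beta\},\qquad\sigma_\beta=(\mathrm{id},\rho_\beta).
\]
This gives the exact sequence and property 1. The three groups are reduced because they embed in products of finite groups.

2) \emph{Let $g\colon\overline B_J\to B$ be a homomorphism and $r\ge1$. Then $b_k:=g(p^{k-r}e_k)$ is zero for all large $k\in J$.}

The coordinates of index $\le n$ of an element of $p^nB$ vanish. If infinitely many $b_k$ were non-zero, we could therefore choose $k_1<k_2<\cdots$ in $J$ such that each $b_{k_i}$ is non-zero and supported in $(k_i-r,k_{i+1}-r]$. Let $y=\sum_ip^{k_i-r}e_{k_i}\in\overline B_J$. The difference between $y$ and its $n$th partial sum lies in $p^{k_{n+1}-r}\overline B_J$. So $g(y)$ and $b_{k_1}+\dots+b_{k_n}$ have the same coordinates of index $\le k_{n+1}-r$. Thus $g(y)$ has at least $n$ non-zero coordinates for every $n$, which is impossible in $B$.

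3) \emph{Proof of property 2.} A lift of $p^c\,\mathrm{id}_G$ gives $f\colon G\to\overline B$ such that $f-p^c\rho_\beta$ maps $G_\beta$ into $B$ for all $\beta$. A map $\theta\colon J\to\beta$ defines an embedding $\overline B_J\to G_\beta$, which places the coordinate $k$ at $(\theta(k),k)$. Apply 2), with $r=c+1$, to its composite with $f-p^c\rho_\beta$. We get
\begin{equation}\label{small}
f(p^{k-c-1}e_{\theta(k),k})=p^{k-1}\rho_\beta(e_{\theta(k),k})\qquad\text{for all large }k\in J.
\end{equation}
The right-hand side is non-zero exactly when $h_\beta(\theta(k))=k$.

Take first $J=\N$ and $\theta$ constant with value $\xi$. We find an integer $k(\xi)$ such that $f(p^{k-c-1}e_{\xi,k})=0$ for $k\ge k(\xi)$. As $\omega_1$ is uncountable, $k(\xi)$ is constant on some countably infinite set $S$. Choose $\beta<\omega_1$ with $S\subset\beta$, and take $J=h_\beta(S)$ and $\theta=(h_\beta|S)^{-1}$. For large $k\in J$, the left-hand side of \eqref{small} is zero and the right-hand side is not. This is a contradiction.
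\end{proof}

\begin{vide}\label{psi}
For a reduced $p$-group $M$, put $M^\wedge=\Ext^1_\Z(\Q_p/\Z_p,M)$. The exact sequence
\[
0\to M\to M^\wedge\to\Ext^1_\Z(\Z[1/p],M)\to0
\]
identifies $M$ with the subgroup of $p$-power torsion of $M^\wedge$. Define
\[
\Psi(M)=\R\varprojlim_n\bigl((\D^\bu\otimes_\Z M)\otimes^\LL_\Z\Z/p^n\bigr).
\]
Let $\U$ be a non-empty affine open. Lift to $D^{(m)}_\U$ an $\mathbb F_p$-basis of $D_\U^{(m)}/p$, with $1$ among the lifts. This identifies $D^{(m)}_\U\otimes M$, functorially in $M$, with a direct sum of copies of $M$. In particular this group is reduced, and $x\mapsto1\otimes x$ has a functorial retraction $r_M\colon D^{(m)}_\U\otimes M\to M$.

Since $M$ is the filtered union of its finite subgroups, $\R\Gamma(\U,\D^{(m)}\otimes M)=D^{(m)}_\U\otimes M$. Consequently
\begin{equation}\label{sections}
\R\Gamma(\U,\Psi(M)^{(m)})=\R\Hom_\Z(\Q_p/\Z_p,D^{(m)}_\U\otimes M)[1]=(D^{(m)}_\U\otimes M)^\wedge .
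\end{equation}
So $\Psi(M)$ is a $\D^\bu$-module. It is quasi-coherent: it is a derived completion, and its derived reduction modulo $\pi$ is that of $\D^\bu\otimes M$. By \eqref{sections}, the additive functor $\Psi$ preserves short exact sequences of reduced $p$-groups. It also commutes with increasing unions indexed by $\omega_1$, because $\Q_p/\Z_p$ has a resolution by free groups of countable rank.
\end{vide}

\begin{theo}\label{counter}
If $\PP$ is non-empty, the functor $\Lim\colon\LDx{qc}(\D^\bu)\to D^{\mathrm b}(\D^\dag)$ is neither faithful nor full.
\end{theo}

\begin{proof}
The sequence of \ref{pgroups} gives a distinguished triangle
\[
\Psi(B)\to\Psi(\widetilde G)\xrightarrow{\,q\,}\Psi(G)\xrightarrow{\,\delta\,}\Psi(B)[1]
\]
of $\LDx{qc}(\D^\bu)$.

1) \emph{The morphism $\Lim q$ has a section.} By \ref{pgroups}.1, the morphisms $\Psi(\sigma_\gamma)$ and $\Psi(\sigma_\beta)$ differ on $\Psi(G_\beta)$ by a morphism killed by a power of $p$. So the morphisms $\Lim\Psi(\sigma_\beta)$ are compatible. As $\Psi(G)=\varinjlim_\beta\Psi(G_\beta)$, they define a $\D^\dag$-linear section $s$ of $\Lim q$.

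2) \emph{The morphism $q$ has no section in $\LD(\D^\bu)$.} Otherwise \ref{recall}(a) gives a morphism of modules $\Psi(G)\to\lambda^*\chi^*\Psi(\widetilde G)$ lifting the canonical morphism $\Psi(G)\to\lambda^*\chi^*\Psi(G)$. Put $m=\lambda(0)$ and $c=\chi(m)$. Take sections in level $0$ over a non-empty affine open $\U$, and form the composite
\[
G\to(D^{(0)}_\U\otimes G)^\wedge\to(D^{(m)}_\U\otimes\widetilde G)^\wedge\xrightarrow{r_{\widetilde G}^\wedge}\widetilde G^\wedge .
\]
Its image in $G^\wedge$ is given by multiplication by $p^c$. Since $G$ is a $p$-group, the composite takes its values in $\widetilde G$. This contradicts \ref{pgroups}.2.

3) By 1) and 2), $\Lim\delta=0$ and $\delta\ne0$, so the functor is not faithful. If $s$ were the limit of a morphism $s'$, then $q\circ s'$ would be invertible by \ref{conservative}, contrary to 2). So the functor is not full.
\end{proof}

\section{Overcoherence}

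In this chapter $\ZZ$ is empty. Recall from \cite[5.3.1, 5.4.1]{Car16} that a coherent system $\E^\bu$ is \emph{overcoherent} if $(\hdag D)g^{\bu!}\E^\bu$ is coherent over $\widetilde\D^\bu_\QQ(g^{-1}T)$ for every smooth morphism $g\colon\QQ\to\PP$ and every divisor $D$ of $Q$. The definition for $\D^\dag$-complexes is analogous.

We call a morphism $f\colon\PP'\to\PP$ \emph{admissible} if $f^{-1}(T)$ is a divisor, that is, if no connected component of $P'$ is mapped into $T$. Every morphism is admissible when $T$ is empty.

\subsection{Local cohomology along a smooth closed subscheme}

\begin{vide}\label{Tcoh}
Let $f\colon\PP'\to\PP$ be admissible and $T'=f^{-1}(T)$. An object $\G^\bu$ of $\LDx{qc}(\widehat\D^\bu_{\PP'})$ will be called \emph{$T$-coherent} if it comes from $\LDx{coh}(\widetilde\D^\bu_{\PP'}(T'))$. By \ref{forget} and \ref{main}, this means that $\G^\bu\to(\hdag T')\G^\bu$ is invertible and that $\Lim(\hdag T')\G^\bu$ is coherent over $\D^\dag_{\PP'}(\hdag T')_\Q$. Hence $T$-coherence is local on $\PP'$, and is stable under cones and direct summands. It is also stable under proper direct images \cite[5.1.7, 5.1.8]{Car16}.
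\end{vide}

\begin{lemm}\label{strata}
Let $\E^\bu\in\LDx{qc}(\D^\bu)$ be such that $f^{\bu!}\E^\bu$ is $T$-coherent for every admissible $f$. Let $g\colon\QQ\to\PP$ be smooth, and let $W\subset Q$ be a smooth closed subscheme.
\begin{enumerate}
\item The system $\RG_Wg^{\bu!}\E^\bu$ is $T$-coherent.
\item If $D'$ is a divisor of $Q$ such that $W\cap D'$ is the support of a strict normal crossing divisor of $W$, then $(\hdag D')\RG_Wg^{\bu!}\E^\bu$ is $T$-coherent.
\end{enumerate}
\end{lemm}

\begin{proof}
The first assertion is local on $\QQ$. We may thus suppose that $W$ is connected and is the special fibre of a smooth closed formal subscheme $u\colon\mathfrak W\hookrightarrow\QQ$. If $W\subset g^{-1}(T)$, the system is zero, because $\RG_W\circ(\hdag g^{-1}T)=0$. Otherwise $g\circ u$ is admissible. By \cite[5.3.8]{Car16}, the system is then $u_+^\bu(g\circ u)^{\bu!}\E^\bu$, which is $T$-coherent.

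For the second assertion, let $W_1,\dots,W_r$ be the irreducible components of $W\cap D'$. All their intersections are smooth. By the first assertion, the Mayer--Vietoris triangles \cite[4.4.5]{Car16} and induction on $r$, the system $\RG_{W\cap D'}g^{\bu!}\E^\bu$ is $T$-coherent. The system we are considering is the cone of its canonical morphism to $\RG_Wg^{\bu!}\E^\bu$.
\end{proof}

\subsection{Characterisation by extraordinary inverse images}

\begin{vide}\label{alteration}
We need the following consequence of de Jong's theorem \cite{dJ96}. It goes back to Berthelot \cite{Ber96b}, and is stated for inductive systems in \cite[proof of B.2, step II]{Car16}. Let $D$ be a divisor of $P$. There exist a proper smooth morphism $g\colon\QQ\to\PP$ and a smooth closed subscheme $W\subset Q$ such that $W\cap g^{-1}(D)$ is the support of a strict normal crossing divisor of $W$, and such that $\B^\bu(D):=(\hdag D)\OO^\bu_\PP$ is a direct summand of
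\[
g_+^\bu\,\RG_W\,g^{\bu!}\B^\bu(D)
\]
in $\LD(\widehat\D^\bu_\PP)$. Alterations are used for a similar purpose in \cite{Car09}.
\end{vide}

\begin{theo}\label{ovcoh}
Let $\E^\bu\in\LDx{qc}(\D^\bu)$ and $\E=\Lim\E^\bu$. The following are equivalent:
\begin{enumerate}
\item $\E^\bu$ is overcoherent;
\item $\E$ is overcoherent;
\item $\E$ is coherent, and $f^!\E\in\Db{coh}(\D^\dag_{\PP'}(\hdag f^{-1}T)_\Q)$ for every admissible $f\colon\PP'\to\PP$;
\item $f^{\bu!}\E^\bu$ is $T$-coherent for every admissible $f$.
\end{enumerate}
\end{theo}

\begin{proof}
Conditions 1 and 2 are equivalent by \ref{main}. Conditions 3 and 4 are equivalent by \ref{main}, applied first to $\E^\bu$ and then to $f^{\bu!}\E^\bu$. Overcoherence is stable under extraordinary inverse images \cite[5.4.5]{Car16}, so 1 implies 4.

Assume 4. By transitivity of inverse images, this condition passes to every smooth inverse image of $\E^\bu$. To obtain 1, it is therefore enough to prove that $(\hdag D)\E^\bu$ is $T$-coherent for each divisor $D$ of $P$. This is local, so we may suppose $\PP$ affine and connected. Choose $g$ and $W$ as in \ref{alteration}.

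Write $\otimes$ for the completed tensor product over $\OO$ of quasi-coherent systems, and $\LL g^{\bu*}$ for $g^{\bu!}$ without its shift. The system $(\hdag D)\E^\bu=\B^\bu(D)\otimes\E^\bu$ is a direct summand of
\begin{align*}
\bigl(g_+^\bu\RG_Wg^{\bu!}\B^\bu(D)\bigr)\otimes\E^\bu
&\cong g_+^\bu\Bigl(\bigl(\RG_Wg^{\bu!}\B^\bu(D)\bigr)\otimes\LL g^{\bu*}\E^\bu\Bigr)\\
&\cong g_+^\bu\,(\hdag g^{-1}D)\,\RG_W\,g^{\bu!}\E^\bu .
\end{align*}
The first isomorphism is the projection formula for quasi-coherent systems \cite[2.1.4]{Car04}. The second holds because local cohomology and localisation commute with each other, with tensor products and with inverse images \cite[4.3.6, 4.4.4, 4.4.5, 5.2.8]{Car16}. Since $g$ is proper, the last system is $T$-coherent by \ref{strata} and \ref{Tcoh}. So is its direct summand $(\hdag D)\E^\bu$.
\end{proof}

\end{document}
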